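# On the Achievable Rates of LDPC Codes over Parallel Channels: A Short Proof via Random Cosets

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives a short, self-contained proof of the upper bound of Sason and Wiechman on the design rate of low-density parity-check (LDPC) ensembles over parallel memoryless binary-input output-symmetric (MBIOS) channels. The codeword is shifted to a random coset, which makes the channel inputs independent and equiprobable. The required lower bound on the conditional entropy is then an instance of the chain rule, for a parity-check matrix of any rank. The average over the ensemble is handled by bounding the probability that two independently drawn edges coincide. The argument gives an inequality at every block length $n$, with an explicit correction of order $1/n$, and the theorem of Sason and Wiechman is its limit.

# 1 Introduction

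This paper concerns the rates at which LDPC codes can be decoded reliably when their bits are divided among several independent MBIOS channels, a model which includes puncturing and unequal error protection. The main theorem of Sason and Wiechman [12, Theorem 4.1] bounds these rates under maximum-likelihood (ML) decoding in terms of the channels and the right degree distribution. Our purpose is to prove that theorem, at full strength, by a simpler argument.

Bounds of this type originate with Gallager [5, Theorem 3.3], who treated right-regular codes on the binary symmetric channel. Burshtein et al. [2] passed to general MBIOS channels by quantizing the output to two levels, and Sason and Urbanke [11] deduced lower bounds on the parity-check density. Wiechman and Sason [13] removed the quantization. Parallel erasure channels were treated by Pishro-Nik et al. [8], and general parallel channels in [12].

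The proof in [12] has two long parts. The first replaces each channel by an equivalent one which outputs the sign and magnitude of a log-likelihood ratio (LLR). It relates the entropies of the two outputs, and describes the vector of signs by a syndrome and an index within a coset. The second part computes the hypergeometric law of the channels seen by a parity check, finds its multinomial limit, and carries this limit through the sums over checks and moments. We know of no other derivation for parallel channels. For a single channel, the most compact accounts known to us are [10, Section II-C] and [9, Section 4.11]. The account in [10] keeps the equivalent channel and the coset index. It assumes full rank, as it notes that [9] does, and removes this assumption in an appendix.

The present proof needs neither construction. In place of a codeword, we transmit a uniformly random word and reveal its syndrome to the receiver. Before the syndrome is revealed, the bits are independent and the uncertainty is known exactly. After it is revealed, the receiver faces the original decoding problem. Each parity check removes at most its own conditional entropy, and this gives the bound for a fixed code. The ensemble average then follows from a union bound.

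The individual tools are known. Revealing the syndrome is Wyner's scheme for source coding with side information [14]. Its form for a uniform input to a symmetric channel, including the equivalence of the cosets, is described by Chen, He and Jagmohan [3, Example 2]. Cosets of LDPC codes are used to symmetrize a channel in [6], and the chain rule for linear functions of a uniform input underlies polar coding [1]. The comparison of sampling with and without replacement is classical [4]. From the earlier proofs we retain Fano's inequality, Gallager's check-by-check bound on the syndrome entropy and his formula for the bias of a parity [5], and the use of the power series of the binary entropy function [13]. The contribution here is the shorter route to the theorem, together with its finite-length form.

Section 2 fixes the notation. Section 3 bounds the conditional entropy of a fixed code, and Section 4 averages over the ensemble and proves the theorem. Section 5 recalls the consequence for decoding complexity, and Section 6 compares the proofs.

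# 2 Preliminaries

There are $J$ independent MBIOS channels with input alphabet $\{0,1\}$. The $j$-th channel has capacity $C_j$, and its transition law satisfies $p(y|1;j)=p(-y|0;j)$. The $i$-th of the $n$ code bits is sent over channel $j(i)$, and $p_j$ is the fraction of the bits sent over channel $j$. Entropies are measured in bits.

Let $a(\cdot;j)$ be the density of the LLR $L=\ln\frac{p(Y|0;j)}{p(Y|1;j)}$ given the input $0$. Point masses, including one at $+\infty$, are allowed. As in [12], define

$$g_{j,p}\triangleq\int_0^\infty a(l;j)\,(1+e^{-l})\tanh^{2p}\Big(\frac l2\Big)\,dl,\qquad p\in\mathbb N. \tag{1}$$

Suppose that an equiprobable bit $U$ is sent over channel $j$ and $V$ is received. By Bayes' rule, the posterior bias $T\triangleq\mathbb E[(-1)^U\mid V]$ equals $\tanh(L/2)$. By symmetry, $|L|$ has the same law under both inputs, and $a(-l;j)=e^{-l}a(l;j)$. Hence (1) says that

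$$g_{j,p}=\mathbb E\big[T^{2p}\big]\in[0,1]. \tag{2}$$

The binary entropy function has the expansion

$$h_2\Big(\frac{1-t}{2}\Big)=1-\sum_{p=1}^\infty w_p\,t^{2p},\qquad w_p\triangleq\frac{1}{2\ln2\cdot p(2p-1)},\qquad |t|\le1. \tag{3}$$

Indeed, both sides have value $1$ and derivative $0$ at $t=0$, and both have second derivative $-1/((1-t^2)\ln 2)$ on $(-1,1)$. The endpoints follow by monotone convergence. Setting $t=1$ shows that $\sum_p w_p=1$.

The ensemble $(n,\underline\lambda,\rho)$ of [12] is the standard socket ensemble. It has $n$ variable nodes, each with a prescribed degree and channel, and $c$ parity-check nodes with prescribed degrees $k_1,\dots,k_c\ge1$. A node of degree $k$ has $k$ sockets, and the $N=\sum_m k_m$ sockets on the two sides are matched uniformly at random. The $(m,i)$ entry of the parity-check matrix $\mathsf H$ is the number of edges between check $m$ and variable $i$, modulo 2. The vector $\underline\lambda$ lists the left degree distributions of the bits assigned to the $J$ channels. It enters the bound only through the fractions $q_j$ of the variable sockets which belong to bits sent over channel $j$.

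The design rate and the right degree distributions from the node and edge perspectives are

$$R_{\rm d}=1-\frac cn,\qquad \Gamma(x)=\frac1c\sum_{m=1}^c x^{k_m},\qquad \rho(x)=\frac{\Gamma'(x)}{\Gamma'(1)} .$$

In particular,

$$\rho'(1)=\frac1N\sum_{m=1}^c k_m(k_m-1). \tag{4}$$

# 3 Bounds on the Conditional Entropy of a Fixed Code

In this section $\mathcal C$ is a binary linear code with an arbitrary $c\times n$ parity-check matrix $\mathsf H$, and $\mathcal N(m)$ is the support of its $m$-th row. The codeword $\mathbf X$ is uniform on $\mathcal C$, and $\mathbf Y$ is the output of the parallel channels.

## 3.1 The Lower Bound

The following inequality is [12, Proposition 3.1], for which we give a different proof.

**Proposition 3.1.** The conditional entropy of the codeword satisfies

$$H(\mathbf X|\mathbf Y)\ \ge\ n\Big(1-\sum_{j=1}^Jp_jC_j\Big)-c+\sum_{p=1}^\infty w_p\sum_{m=1}^c\ \prod_{i\in\mathcal N(m)}g_{j(i),p}. \tag{5}$$

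*Proof.* Fix one representative of each coset of $\mathcal C$ in $\mathbb F_2^n$. Let $\mathbf D$ be a uniformly chosen representative, independent of $(\mathbf X,\mathbf Y)$, and put

$$\mathbf U=\mathbf X+\mathbf D,\qquad V_i=(-1)^{D_i}Y_i,\qquad \mathbf S=\mathbf U\mathsf H^T .$$

Then $\mathbf U$ is uniform on $\mathbb F_2^n$ and, by output symmetry, $\mathbf V$ is distributed as the channel output for the input $\mathbf U$. The pairs $(U_i,V_i)$ are therefore independent, and $H(U_i|V_i)\ge1-C_{j(i)}$.

The syndrome $\mathbf S$ and the representative $\mathbf D$ determine each other, so

$$H(\mathbf U|\mathbf V,\mathbf S)=H(\mathbf U|\mathbf V,\mathbf D)=H(\mathbf X|\mathbf Y,\mathbf D)=H(\mathbf X|\mathbf Y).$$

Since $\mathbf S$ is a function of $\mathbf U$, the chain rule gives

$$n\Big(1-\sum_jp_jC_j\Big)\le H(\mathbf U|\mathbf V)=H(\mathbf U|\mathbf V,\mathbf S)+H(\mathbf S|\mathbf V)\le H(\mathbf X|\mathbf Y)+\sum_{m=1}^cH(S_m|\mathbf V). \tag{6}$$

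Given $\mathbf V$, the bits $U_i$ are independent with biases $T_i=\mathbb E[(-1)^{U_i}|V_i]$. Hence $\mathbb E[(-1)^{S_m}|\mathbf V]=\prod_{i\in\mathcal N(m)}T_i$. The $T_i$ are themselves independent, so (3) and (2) give

$$H(S_m|\mathbf V)=\mathbb E\,h_2\bigg(\frac{1-\prod_{i\in\mathcal N(m)}T_i}{2}\bigg)=1-\sum_{p=1}^\infty w_p\prod_{i\in\mathcal N(m)}g_{j(i),p},$$

where the series is averaged term by term because its terms are non-negative. Substitution in (6) gives (5). □

## 3.2 The Upper Bound

The bit error probability $P_{\rm b}$ may refer to the information bits or to the code bits. In either case, it is the average of the error probabilities $P_1,\dots,P_K$ of $K\le n$ bits $B_1,\dots,B_K$ which determine $\mathbf X$.

**Lemma 3.1.** For every decoder, $H(\mathbf X|\mathbf Y)\le n\,h_2(P_{\rm b})$.

*Proof.* By subadditivity, Fano's inequality and the concavity of $h_2$,

$$H(\mathbf X|\mathbf Y)\le\sum_{s=1}^KH(B_s|\mathbf Y)\le\sum_{s=1}^Kh_2(P_s)\le K\,h_2(P_{\rm b}).\qquad\square$$

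# 4 The Upper Bound on the Achievable Rates

We now draw the code from the ensemble. Only the products in (5) have to be averaged.

**Lemma 4.1.** For every check $m$ and every $p\in\mathbb N$,

$$\mathbb E\prod_{i\in\mathcal N(m)}g_{j(i),p}\ \ge\ \Big(\sum_{j=1}^Jq_jg_{j,p}\Big)^{k_m}-\frac{k_m(k_m-1)}{2N}. \tag{7}$$

*Proof.* Give each socket of variable $i$ the weight $g_{j(i),p}$. Draw $k_m$ variable sockets independently and uniformly. Let $\Pi\in[0,1]$ be the product of their weights, and let $A$ be the event that they are distinct. By independence and the union bound,

$$\Big(\sum_jq_jg_{j,p}\Big)^{k_m}=\mathbb E[\Pi]\le\mathbb E[\Pi\mid A]+\Pr(A^{\rm c})\le\mathbb E[\Pi\mid A]+\binom{k_m}{2}\frac1N .$$

Given $A$, the drawn sockets have the same law as the sockets matched to check $m$. The product of the weights of the matched sockets contains a factor $g_{j(i),p}$ for each $i\in\mathcal N(m)$. Any further factors come from multiple edges and lie in $[0,1]$. Thus $\mathbb E[\Pi\mid A]$ is at most the left side of (7). □

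For a probability vector $\mathbf q=(q_1,\dots,q_J)$, write

$$\Delta(\mathbf q)\triangleq1-\sum_{p=1}^\infty w_p\,\Gamma\Big(\sum_{j=1}^Jq_jg_{j,p}\Big).$$

Part (b) of the next theorem is [12, Theorem 4.1].

**Theorem 4.1.** Let the transmission take place over $J$ independent parallel MBIOS channels.

(a) For every ensemble $(n,\underline\lambda,\rho)$ and every decoder, the bit error probability $\overline P_{\rm b}$ averaged over the ensemble satisfies

$$1-\sum_{j=1}^Jp_jC_j\ \le\ (1-R_{\rm d})\,\Delta(\mathbf q)+h_2(\overline P_{\rm b})+\frac{\rho'(1)}{2n}. \tag{8}$$

(b) Let $\{(n_r,\underline\lambda_r,\rho)\}_{r=1}^\infty$ be ensembles with a common design rate $R_{\rm d}$ and with $n_r\to\infty$. Suppose that their fractions of bits and of edges on channel $j$ converge to $p_j$ and $q_j$, respectively. If $\overline P_{\rm b}\to0$ under ML decoding, or under any other decoding, then $(1-R_{\rm d})\Delta(\mathbf q)\ge1-\sum_jp_jC_j$. That is,

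$$R_{\rm d}\le1-\frac{1-\displaystyle\sum_{j=1}^Jp_jC_j}{1-\displaystyle\frac1{2\ln2}\sum_{p=1}^\infty\frac1{p(2p-1)}\,\Gamma\Big(\sum_{j=1}^Jq_jg_{j,p}\Big)}\,, \tag{9}$$

except when every channel with $q_j>0$ is noiseless, in which case the fraction is undefined.

*Proof.* Take the expectation of (5) over the ensemble and apply (7). Using (4) and $\sum_pw_p=1$, we obtain

$$\mathbb E\,H(\mathbf X|\mathbf Y)\ \ge\ n\Big(1-\sum_jp_jC_j\Big)-c\,\Delta(\mathbf q)-\frac{\rho'(1)}2 .$$

By Lemma 3.1 and the concavity of $h_2$, the left side is at most $n\,h_2(\overline P_{\rm b})$. Division by $n$ gives (8).

For (b), let $r\to\infty$ in (8). The last two terms vanish, since $\rho$ is a fixed polynomial. The function $\Delta$ is continuous, since the $p$-th term of its series lies in $[0,w_p]$. This proves the first inequality in (b). If some channel with $q_j>0$ is not noiseless, then $g_{j,1}<1$. Hence $\Delta(\mathbf q)>0$, and division gives (9). □

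**Example 4.1.** If channel $j$ erases with probability $\varepsilon_j$, then $T^2$ is the indicator of an unerased bit. So $g_{j,p}=1-\varepsilon_j$ for all $p$, and (9) reduces to the bound of [8]:

$$R_{\rm d}\le1-\frac{\sum_jp_j\varepsilon_j}{1-\Gamma\big(1-\sum_jq_j\varepsilon_j\big)}. \tag{10}$$

**Remark 4.1.** The assignment of bits to channels may be random, provided that it is known to the decoder and independent of the matching. Apply (8) for each assignment and average. Since $\Delta$ and $h_2$ are concave, (8) and (9) hold with $p_j$ and $q_j$ replaced by their expectations.

This is the extension in [12, Remark 4.1], with an independence assumption which cannot simply be dropped. To see this, take the $(3,6)$-regular ensemble, with $\varepsilon_1=1$ and $\varepsilon_2=0$. After drawing $\mathsf H$, assign to the first channel the bits of a maximal set of linearly independent columns. Decoding is then error-free, and $p_1=q_1=\operatorname{rank}(\mathsf H)/n$. This ratio tends to $\frac12$, because the rate of a code from this ensemble converges in probability to the design rate [7]. Inequality (10) would read $\frac12\le\frac{31}{63}$.

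# 5 The Lower Bound on the Decoding Complexity

For completeness, we recall how [12] obtains its complexity bound [12, Theorem 6.1] from the rate bound. In Theorem 4.1(b), let all $q_j$ be positive, and put $\overline C=\sum_jp_jC_j$ and $\overline g=\sum_jq_jg_{j,1}$. Suppose that $0<\overline C<1$, so that $0<\overline g<1$, and that $R_{\rm d}=(1-\varepsilon)\overline C$ with $0<\varepsilon<1$. Let $a_{\rm R}=\Gamma'(1)$ be the average right degree. Jensen's inequality and the theorem give

$$w_1\,\overline g^{\,a_{\rm R}}\le w_1\Gamma(\overline g)\le1-\Delta(\mathbf q)\le\frac{\varepsilon\overline C}{1-R_{\rm d}}\le\frac{\varepsilon\overline C}{1-\overline C}.$$

The complexity per iteration, $\chi_{\rm D}=\frac{1-R_{\rm d}}{R_{\rm d}}\,a_{\rm R}$, therefore satisfies

$$\chi_{\rm D}\ \ge\ \frac{1-\overline C}{\overline C\,\ln(1/\overline g)}\ \ln\bigg(\frac{1-\overline C}{2\ln 2\cdot\varepsilon\,\overline C}\bigg).$$

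For erasure channels, $1-\Delta(\mathbf q)=\Gamma(\overline g)$, and the factor $2\ln2$ may be omitted.

# 6 Summary and Outlook

The bound (9) follows from the chain rule (6), the sampling inequality (7) and Fano's inequality. Table 1 lists the steps which these replace.

| Task | Earlier proofs | Present proof |
|---|---|---|
| Channel representation | Equivalent sign–magnitude channel [10, 12] | The given channel, with a uniform input |
| Entropy bound | Entropies of outputs and LLR magnitudes, and a coset index [10, 12] | The chain rule (6), with entropies of binary vectors only |
| Dependent parity checks | A separate lemma and appendix in [10] | No separate treatment |
| Ensemble average | Hypergeometric law, multinomial limit and Cesàro averaging [12] | One union bound |
| Conclusion | Asymptotic [12] | Inequality (8) at every block length |

Table 1: Comparison of the derivations.

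The proof also shows where each hypothesis is used. A fixed right degree distribution is needed only to pass to the limit, since (8) holds for each ensemble separately. Output symmetry is needed only to make the cosets equivalent and to write the moments (2) in the form (1). Consequently, the same argument applies to arbitrary memoryless binary-input channels when the code is shifted to a uniformly random coset known to the receiver. In that setting, $C_j$ is replaced by the mutual information under a uniform input, and (2) serves as the definition of $g_{j,p}$.
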